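# The K-theory of the adele class space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a global field with $w$ roots of unity and adele ring $\mathbb A$. Meyer described the K-theory of $F^\times\ltimes C_0(\mathbb A)$ by a spectral sequence, asserted that it collapses, and left its extension problems open. For every number field we prove that, after inverting $w$, the spectral sequence collapses and all extensions split. This is sharp: for every global field the collapse fails at every prime dividing $w$. We also compute the integral K-groups for all function fields and for all number fields of unit rank at most two.

## 1. Introduction

Write $\mathbb A=\mathbb A_f\times\mathbb A_\infty$, $n=\dim_{\mathbb R}\mathbb A_\infty$ and $A_F=F^\times\ltimes C_0(\mathbb A)$. Let $\mu$ be the group of roots of unity in $F$, and let $w=|\mu|$. Let $J\subset\operatorname{Rep}(\mu)$ be the augmentation ideal of the representation ring.

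Choose a splitting $F^\times=\mu\times L\times P$, where $\mu\times L$ is the group of elements that are units at all finite places. Then $L\cong\mathbb Z^u$, and $\Gamma=L\times P$ is free abelian. Put $\Lambda^m=\Lambda^m\Gamma$. For function fields $n=u=0$. For number fields $u<n$, and $d_F$ denotes the discriminant.

Let $\sigma:\mathbb A^\times\to\{\pm1\}$ be the product of the signs at the real places. Put
$$V=C_c(\mathbb A_f,\mathbb Z)\otimes\sigma,\qquad \mathsf H_j=H_j(F^\times,V).$$
Congruences between degrees are modulo $2$, and $M^{(\infty)}$ is a countably infinite direct sum of copies of $M$.

### Previous results

Meyer [Me] computed the Hochschild and cyclic homology of the smooth crossed product. For number fields, [Me, §4.2] gives
$$\mathsf H_j\otimes\mathbb C\cong\Lambda^j\mathbb C^u\otimes\bigoplus\nolimits_\chi\chi,\tag{1}$$
where $\chi$ runs over the infinitely many idele class characters of finite order with $\chi_\infty=\sigma$. For K-theory he used the spectral sequence
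$$E^2_{ab}=H_a\big(\Gamma,K^\mu_b(C_0(\mathbb A))\big)\Longrightarrow K_{a+b}(A_F).\tag{2}$$
He asserted that (2) collapses, and explicitly left the extension problems open. His argument for the collapse [Me, Lemma 5.2] treats only $d^2$, and for odd $n$ it gives only $2d^2=0$.

Bruce and Takeishi [BT] later studied the K-theory of subquotients of $A_F$ and proved that $A_F$ determines the number field $F$. Crossed products by the affine group $F\rtimes F^\times$ are treated in [CL, LL, BKT]. I know of no later computation of $K_*(A_F)$ itself. General comparisons of K-theory with groupoid homology hold rationally. They can fail integrally [De], and are not fully understood even for $\mathbb Z^d$-actions [Ma].

### New results

**Theorem A.** Let $F$ be a number field. After inverting $w$, the spectral sequence (2) collapses and all its extensions split:
$$K_i(A_F)[1/w]\cong\bigoplus_{\substack{0\le j\le u\\ j\equiv i+n}}\mathsf H_j[1/w]\ \oplus\ \bigoplus_{m\equiv i}(J\otimes\Lambda^m)[1/w].$$

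**Theorem B.** Let $F$ be a number field. Then $\mathsf H_u[1/w]\cong\mathbb Z[1/w]^{(\infty)}$. If $u\ge1$ and $0\le j<u$, the following hold.

1. For primes $p\nmid w$, the idele class group acts on $\mathsf H_j/p^k$ and on $\mathsf H_j[p^k]$ through $\operatorname{Gal}(F(\mu_{p^k})/F)$.
2. $\mathsf H_j[1/w]/\text{torsion}$ is the direct sum of $\mathbb Q^{(\infty)}$ and a group of finite rank.
3. If $F$ has a real place, then $\mathsf H_j[1/2d_F]\cong\mathbb Q^{(\infty)}$.
4. If $F$ is totally imaginary, then $\mathsf H_0$ has infinite $p$-torsion for every prime $p\nmid w$.

For example, if $F$ has a real place and $u\ge2$, both K-groups become $\mathbb Z[1/2d_F]^{(\infty)}\oplus\mathbb Q^{(\infty)}$ after inverting $2d_F$.

The next theorem is integral. Evaluation at $0\in\mathbb A$ gives
$$\mathrm{ev}:K_i(A_F)\to K_i(C^*F^\times)=\bigoplus_{m\equiv i}\operatorname{Rep}(\mu)\otimes\Lambda^m.$$
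Let $\overline{\mathsf H}_j$ be the image of the norm map from hyperhomology to hypercohomology,
$$\mathsf H_j=H_j(\mu,C_*(\Gamma,V))\longrightarrow H^{-j}(\mu,C_*(\Gamma,V)).$$
It is the quotient of $\mathsf H_j$ by a subgroup killed by $w$.

**Theorem C.** Let $F$ be a global field.

1. The image of $\mathrm{ev}$ lies in $\bigoplus_m J^{\lceil(m+n-u)/2\rceil}\otimes\Lambda^m$. For every prime $p\mid w$, the localization of (2) at $p$ has a nonzero differential.
2. Suppose $u=0$. Then $K_*(A_F)$ is free abelian. Evaluation gives an isomorphism and an exact sequence of modules over the idele class group:
$$K_{n+1}(A_F)\cong\bigoplus_{m\not\equiv n}J^{(m+n+1)/2}\otimes\Lambda^m,$$
$$0\to N_F\to K_n(A_F)\to\bigoplus_{m\equiv n}J^{(m+n)/2}\otimes\Lambda^m\to0.$$
For number fields, $N_F=\mathsf H_0/\text{torsion}$. For function fields, $N_F$ is the kernel of $f\mapsto f(0)$ on $\mathsf H_0/\text{torsion}$.
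3. If $F$ is a number field with $u\le2$, then $K_{n+j}(A_F)\cong\overline{\mathsf H}_j\oplus\mathbb Z^{(\infty)}$ for $j=0,1$.

For $F=\mathbb Q$, evaluation identifies $K_0(A_{\mathbb Q})$ with $\bigoplus_k2^kJ\otimes\Lambda^{2k}$. The factors $2^k$ are missing in [Me]. Theorems A–C also show that $K_*(A_F)$ is free if and only if $u=0$.

I do not determine the K-groups at primes dividing $w$ when $u\ge3$. The splitting in Theorem A is not claimed to be equivariant.

The main tool is a reciprocity law (Proposition 5). Its proof uses auxiliary primes in the manner of Chevalley [Ch] and of the Thaine–Kolyvagin method [Ru].

## 2. Preliminaries

Let $S$ be a set of places containing the infinite ones. Let $F_S$ be the restricted product of the $F_v$ for $v\in S$, and let $V_S$ be the corresponding analogue of $V$. The group of $S$-units is $U_S=\mu\times\Gamma_S$, where $\Gamma_S=L\times P_S$ and $P_S=P\cap U_S$.

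At a finite place, let $t_v$ be a uniformizer, $q_v$ the size of the residue field, and $e_v=1_{\mathcal O_v}$. Tensoring with the $e_v$ gives
$$A_F=\varinjlim U_S\ltimes C_0(F_S),\qquad \mathsf H_j=\varinjlim H_j(U_S,V_S),$$
with $S$ running over finite sets.

**Lemma 1.** $V_S$ is a free $\mathbb Z[P_S]$-module. Hence $\mathbb U_S=(V_S)_{P_S}$ is free abelian, and $H_j(\Gamma_S,V_S\otimes M)=H_j(L,\mathbb U_S\otimes M)$ for every abelian group $M$. These groups vanish for $j>u$, and $H_u(\Gamma_S,V_S)\cong\mathbb U_S^L$.

*Proof.* We use Meyer's filtration by ramification. The $\mathcal O_v^\times$-invariants in $C_c(F_v,\mathbb Z)$ have basis $t_v^ie_v$, $i\in\mathbb Z$. So they form the module compactly induced from the trivial $\mathcal O_v^\times$-module $\mathbb Z$. The quotient is induced from the free abelian group $C(\mathcal O_v^\times,\mathbb Z)/\mathbb Z$.

Taking tensor products gives an exhaustive increasing filtration of $V_S$. Its subquotients are induced from $\mathbb Z$-free modules over $\mathbb A_\infty^\times\times\prod\mathcal O_v^\times$. Since $P_S$ acts freely on the group of divisors, these subquotients are $\mathbb Z[P_S]$-free. So $V_S$ is free. ∎

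When $S$ consists of all places we write $\mathbb U$. For $F=\mathbb Q$ this is the universal ordinary distribution, twisted by $\sigma$. Its freeness and its sign cohomology are due to Kubert [Ku].

Write $K(D)$ for the K-theory spectrum of a C\*-algebra $D$, and $\mathbb S$ for the sphere spectrum. We use three standard facts.

* For a countable free abelian group $\Gamma$, assembly $K(D)_{h\Gamma}\to K(\Gamma\ltimes D)$ is a natural equivalence [HK, Kr]. The spectral sequence (2) is the associated homotopy orbit spectral sequence.
* Let $Y$ be the product of a totally disconnected, second countable, locally compact space and a real vector space. Then $K(C_0(Y))\simeq KU\wedge\mathbb S(Y)$ naturally, where $\mathbb S(Y)$ is the spectrum of compactly supported $\mathbb S$-valued cochains. For totally disconnected $Y$, this spectrum is connective, with homology $C_c(Y,\mathbb Z)$ in degree $0$.
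* $K^0(B\mu)$ is the $J$-adic completion of $\operatorname{Rep}(\mu)$, and $K^1(B\mu)=0$. The $a$-th step of the skeletal filtration is the closure $\hat J^{\lceil a/2\rceil}$ of $J^{\lceil a/2\rceil}$. If $\xi$ is a faithful character and $e\ge1$, then $(1-\xi)^e$ generates $J^e/J^{e+1}\cong\mathbb Z/w$ [At].

**Lemma 2.** Evaluation at $0$ gives a cartesian square of spectra with $\Gamma_S$-action
$$\begin{array}{ccc}K(\mu\ltimes C_0(F_S))&\to&K(C_0(F_S))^{h\mu}\\ \downarrow&&\downarrow\\ K(C^*\mu)&\to&KU^{h\mu}.\end{array}$$
The same holds for the theory $K[1/w]$. Evaluation $H\mathbb Z\wedge\mathbb S(F_S)\to H\mathbb Z$ is an isomorphism on Tate cohomology of $\mu$. Some power of $J$ kills $K^\mu_*(C_0(F_S\setminus0))$.

*Proof.* The space $F_S\setminus0$ has a finite $\mu$-invariant filtration with strata of the form $\mu\times Y'$. Indeed, the locus where the finite component is nonzero has a clopen fundamental domain. Its complement is $S^{n-1}\times\mathbb R$, and $S^{n-1}$ is a finite free $\mu$-complex.

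On each stratum, the comparison map to homotopy fixed points is an equivalence, Tate cohomology vanishes, and $J$ acts as zero. All assertions follow by excision. ∎

## 3. Proof of Theorem C

Fix a finite $S$, and put
$$Y=\mathbb S(F_S)_{h\Gamma_S},\qquad Y_0=\Sigma^\infty_+B\Gamma_S,\qquad \Pi_i(Y)=\pi_i(KU\wedge Y)^{h\mu}.$$
Since $B\Gamma_S$ is a finite complex, homotopy $\Gamma_S$-orbits commute with homotopy $\mu$-fixed points and with the Tate construction. Lemma 2 therefore gives an exact sequence
$$\cdots\to K_i(U_S\ltimes C_0(F_S))\to\Pi_i(Y)\oplus K_i(C^*U_S)\to\Pi_i(Y_0)\to\cdots.\tag{3}$$

Let $\mathrm{Fil}^s\Pi_i$ be the image of the group obtained by replacing $KU$ with $\tau_{\ge s+n+i}KU$. Put $C_S=C_*(\Gamma_S,V_S)$, so that $H\mathbb Z\wedge Y=C_S[-n]$. In total degree $i$, the two resulting spectral sequences have initial terms
$$E^s(Y)=H^s(\mu,C_S),\qquad E^s(Y_0)=\bigoplus_mH^{s+n+m}(\mu,\mathbb Z)\otimes\Lambda^m\Gamma_S\qquad(s\equiv n+i).$$
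Differentials raise $s$ by at least $3$. Both spectral sequences converge conditionally, and strongly if they collapse [Bo].

The second one collapses, because $Y_0$ is a wedge of spheres with trivial action and $H^{\rm odd}(\mu,\mathbb Z)=0$. For $s\ge-n$,
$$\mathrm{Fil}^s\Pi_i(Y_0)=\bigoplus_{m\equiv i}\hat J^{\lceil(s+n+m)/2\rceil}\otimes\Lambda^m\Gamma_S.\tag{4}$$

**Part 1.** By Lemma 1, $\tau_{<q}KU\wedge Y$ has no homotopy above degree $q-1+u-n$. The same is then true of its homotopy fixed points. Hence $\Pi_i(Y)=\mathrm{Fil}^{-u}\Pi_i(Y)$. Now (4), followed by passage to the limit over $S$, gives the bound on the image of $\mathrm{ev}$.

Choose $c\ge1$ such that $J^c$ kills $K_*^\mu(C_0(\mathbb A\setminus0))$. Then $(1-\xi)^c$ lifts to some $x_0\in K^\mu_0(C_0(\mathbb A))$. The class $x=(1-\xi)^cx_0$ is $\Gamma$-invariant, because each $gx_0-x_0$ comes from $\mathbb A\setminus0$.

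Let $\omega\in\Lambda^m$ be a basis monomial with $m>4c$. Suppose $x\otimes\omega\in E^2_{m0}$ survived in (2) after localizing at $p\mid w$. Then some class in $K_m(A_F)_{(p)}$ would evaluate to an element with $\omega$-coefficient $(1-\xi)^{2c}$. This coefficient is not in $J^{2c+1}_{(p)}$, which contradicts the bound.

**Parts 2 and 3.** Let $\theta^s:E^s(Y)\to E^s(Y_0)$ be induced by evaluation. Its source equals Tate cohomology for $s\ge1$. Its target equals Tate cohomology for $s+n\ge1$. By Lemma 2, $\theta^s$ is bijective for $s\ge1$.

For number fields, $n>u$. So for $0\le j\le u$, the map $\theta^{-j}$ is identified with $H^{-j}(\mu,C_S)\to\hat H^{-j}(\mu,C_S)$. Its kernel is therefore the image of the norm, and $\theta^0$ is onto.

For function fields, $E^0(Y)=\mathbb U_S^\mu$. Let $\mathrm{Nm}$ be the norm of $\mu$, and put $\delta_0(f)=f(0)$. The projection of $E^0(Y_0)$ onto Tate cohomology has kernel $w\mathbb Z$, in the summand $m=0$. Also $\theta^0(\mathrm{Nm}\,f)=w\,\delta_0(f)$. Hence $\theta^0$ is again onto, with kernel $\mathrm{Nm}(\ker\delta_0)$.

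Now assume $u\le2$. Since $E^s(Y)=0$ for $s<-2$, every possible differential has its target in the range $s\ge1$. Comparison with $Y_0$ shows, page by page, that all differentials vanish. Thus
$$\mathrm{Fil}^1\Pi_i(Y)\cong\mathrm{Fil}^1\Pi_i(Y_0).$$
We have $K^0(B\mu)=\operatorname{Rep}(\mu)+\hat J^e$ for every $e$. So the map to $\Pi_i(Y_0)$ in (3) is onto, and $K_i(U_S\ltimes C_0(F_S))$ is the fibre product of the other three groups.

Consequently, the kernel of evaluation is the kernel of $\Pi_i(Y)\to\Pi_i(Y_0)$:

* For $i\equiv n+1$, it is $\ker\theta^{-1}$.
* For $i\equiv n$, it contains $\ker\theta^0$, and the quotient embeds in $E^{-2}(Y)$. The latter is zero if $u<2$, and is a subgroup of $\mathbb U_S$ if $u=2$.

If $u=0$, then $\Pi_i(Y)$ maps onto $\mathrm{Fil}^0\Pi_i(Y_0)$, so (4) gives the exact image of evaluation.

Pass to the limit over $S$. For $u=0$ we have $\mathsf H_0=\mathbb U_\mu$, and the norm identifies $\mathsf H_0/\text{torsion}$ with the free group $\mathrm{Nm}(\mathbb U)$. The embedding of $\ker(\mathrm{ev})$ in $\mathbb U$ is the map that forgets the $\mu$-action, so it commutes with ideles. This proves part 2.

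For part 3, the image of $\mathrm{ev}$ is a subgroup of a free group, and it has infinite rank by (4). Subgroups of $\mathbb U$ are also free. Hence $\overline{\mathsf H}_j=\varinjlim\ker\theta^{-j}$ embeds in $K_{n+j}(A_F)$ with quotient $\mathbb Z^{(\infty)}$, and this extension splits. ∎

## 4. A reciprocity law

From now on $F$ is a number field. In this section we fix a prime $p\nmid w$ and localize all coefficient modules at $p$. In particular $p$ is odd.

Let $G=\operatorname{Gal}(F^{\rm ab}/F)$, and let $\kappa:G\to\mathbb Z_p^\times$ be the cyclotomic character. Ideles map to $G$ by the Artin map, with uniformizers going to Frobenius elements.

**Lemma 3.** Let $S$ be finite, and let $F'/F$ be a finite abelian extension containing $\mu_{p^N}$. Let $g\in\operatorname{Gal}(F'/F(\mu_{p^N}))$, and let $\rho:U_S\to\mathbb Z/p^N$ be a homomorphism. Then infinitely many places $v$ have Frobenius $g$ and admit a continuous surjection $\psi:\mathcal O_v^\times\to\mathbb Z/p^N$ extending $\rho$.

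*Proof.* Put $F''=F'(U_S^{1/p^N})$. We claim that the Kummer map $\operatorname{Gal}(F''/F')\to\operatorname{Hom}(U_S,\mu_{p^N})$ is onto.

The group $U_S/U_S^{p^N}$ is free over $\mathbb Z/p^N$. So if the claim failed, Nakayama's lemma would give $a\in U_S\setminus U_S^p$ with a $p$-th root in $F'$. Then $F(a^{1/p})/F$ would be Galois of degree $p$, and would contain $\mu_p$. The degree $[F(\mu_p):F]$ would divide both $p$ and $p-1$, contradicting $p\nmid w$.

Fix a primitive $p^N$-th root of unity $\zeta$. By the claim, $g$ has a lift to $F''$ with Kummer character $\zeta^\rho$. By Chebotarev's theorem, infinitely many primes $v''$ of $F''$ have this lift as their Frobenius over $F$. At the place $v$ below $v''$, define $\psi$ by $x^{(q_v-1)/p^N}\equiv\zeta^{\psi(x)}\pmod{v''}$. ∎

**Lemma 4.** Let $L'\cong\mathbb Z^r$. Let $\Phi_N$ be the module of functions on $L'/p^NL'$, and put $\Phi=\bigcup_N\Phi_N$. Let $M$ be a torsion-free $\mathbb Z_{(p)}$-module with an $L'$-action whose orbits are finite. Then $H_q(L',M\otimes\Phi)$ is a $\mathbb Q$-vector space for $q<r$.

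*Proof.* We may assume that $M$ is finitely generated. For large $N$, the group $p^NL'$ acts on $M$ through a fixed finite group $\Delta$ of order prime to $p$. Poincaré duality and Shapiro's lemma give
$$H_q(L',M\otimes\Phi_N)\cong H^{r-q}(p^NL',M)=\operatorname{Hom}\big(\Lambda^{r-q}(p^NL'),M^\Delta\big).$$
The transition maps are restrictions. In the evident bases they are multiplication by $p^{r-q}$. ∎

A *level* $\alpha=(S,W)$ consists of a finite set $S$ containing the infinite and $p$-adic places, together with open subgroups $W_v\subset\mathcal O_v^\times$ at the finite places of $S$. Using bar complexes, put
$$C_\alpha=C_*(U_S,V_S^W),\qquad C=\varinjlim C_\alpha=C_*(F^\times,V).$$
Fix $k\ge1$, and let $Z=\tau_{<u}(C/p^k)$ be the truncation to homological degrees below $u$.

Let $T$ be a finitely generated free abelian group with a homomorphism to $F_{S_0}^\times$, for some finite $S_0$. Let $D(T)$ be the derived category of $\mathbb Z_{(p)}[T]$.

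**Proposition 5.** Let $M$ be either $\operatorname{Hom}_{D(T)}(Y,Z)$ for a perfect complex $Y$, or $\mathsf H_j[p^k]$ with $j<u$. Then $\mathbb A^\times$ acts on $M$ through $G$, and
$$\kappa(g)\equiv1\pmod{p^N}\quad\Longrightarrow\quad(g-1)M\subset p^NM.$$

*Proof.* Each element of $M$ comes from a finite level, so it has an open stabilizer. Since $F^\times$ is abelian, each of its elements acts on $C$ by a map that is $\mathbb A^\times$-linearly homotopic to the identity. So the action factors through $G$.

*Step 1: if $\kappa(g)=1$, then $(g-1)^{u^2}M=0$.* The complex $Z$ has at most $u$ nonzero homology groups. It therefore suffices to show that $(g-1)^u$ kills every $x$ in $H_j(C/p^k)$ or $\mathsf H_j[p^k]$, for $j<u$.

Represent $x$ by a class $x_S$ in $H_j(U_S,V_S/p^k)$ or $H_j(U_S,V_S)[p^k]$, with $S$ finite. Form $\Phi$ for the lattice $L$, and let $U_S$ act on it through the projection $(\rho_1,\dots,\rho_u):U_S\to L=\mathbb Z^u$. For $j<u$,
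$$H_j(U_S,V_S\otimes\Phi)=H_j\big(U_S/L,\ \tau_{<u}C_*(L,V_S\otimes\Phi)\big).$$
This is a $\mathbb Q$-vector space by Lemma 4. Thus it has no torsion, and homology modulo $p^k$ vanishes in these degrees. In both cases $x_S\otimes1$ vanishes with coefficients tensored by some $\Phi_N$.

By Lemma 3, choose distinct places $v_1,\dots,v_u\notin S$ such that each $t_{v_i}$ acts as $g$ on the orbit of $x$, and such that $\psi_i$ extends $\rho_i\bmod p^N$. Pulling back along the $\psi_i$ and extending by zero gives a $U_S$-linear map $\Phi_N\to\bigotimes_iC_c(F_{v_i})$. It sends $1$ to
$$\bigotimes\nolimits_i1_{\mathcal O_{v_i}^\times}=\bigotimes\nolimits_i(1-t_{v_i})e_{v_i}.$$
Hence $(1-g)^ux=\prod_i(1-t_{v_i})x=0$.

*Step 2: a norm relation.* Let $\kappa(g)\equiv1\pmod{p^N}$. Let $x\in M$ come from a class $x_\alpha$ at a level $(S,W)$ with $S\supset S_0$. In the second case, choose $x_\alpha$ to be killed by $p^k$.

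Apply Lemma 3 with $\rho=0$ to find $v\notin S$ with $t_vx=gx$. Let $f$ be the characteristic function of $\ker\psi$, and choose $h\in\mathcal O_v^\times$ with $\psi(h)=1$. Then $f$ is $U_S$-invariant, and
$$(1-t_v)e_v=(1+h+\dots+h^{p^N-1})f.$$
Tensoring with $f$ in place of $e_v$ defines a $T$-linear chain map $C_\alpha\to C$. Let $y\in M$ be the image of $x_\alpha$ under this map. Then
$$(1-g)x=(1+h+\dots+h^{p^N-1})y.\tag{5}$$
Moreover $\kappa(h)=1$, since $v\nmid p$.

*Step 3.* Suppose first that $\kappa(g)=1$. Take $N$ so large that the polynomial $1+z+\dots+z^{p^N-1}$ lies in the ideal $(p^k,(z-1)^{u^2})$. By Step 1, the right side of (5) vanishes. Thus $\ker\kappa$ acts trivially on $M$.

For general $g$, the element $h$ therefore acts trivially, and (5) becomes $(1-g)x=p^Ny$. ∎

## 5. Proof of Theorem B

The assertion about $\mathsf H_u$ follows from Lemma 1 and (1). Part 1 is Proposition 5 with $N=k$. For $\mathsf H_j/p^k\subset H_j(C/p^k)$, take $T=0$ and $Y=\mathbb Z_{(p)}[j]$.

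**Lemma 6.** If $p\nmid wd_F$ and $j<u$, then $G$ acts trivially on $H_j(C/p)$ and on $\mathsf H_j[p]$.

*Proof.* By Proposition 5, both groups are sums of eigenspaces for the characters $\kappa^i\bmod p$. Write
$$\prod_{v\mid p}\mathcal O_v^\times=\Delta\times\mathbb Z_p^n,$$
where $\Delta=\prod\Delta_v$ has order prime to $p$. Let $\theta$ be the restriction of $\kappa^i\bmod p$ to $\Delta$, where $(p-1)\nmid i$. We show that the $\theta$-eigenspaces vanish.

Since $p$ is unramified, $\theta$ is nontrivial on every $\Delta_v$. So the functions in the $\theta$-eigenspace $V^\theta$ of $V/p$ are supported where all $p$-adic coordinates are nonzero. As a $\mathbb Z_p^n$-module, $V^\theta$ is therefore a direct sum of copies of $C(\mathbb Z_p^n,\mathbb F_p)$.

Put $T=\mathbb Z^n\subset\mathbb Z_p^n$. Lemma 4 gives $H_q(T,V^\theta)=0$ for $q<n$. Since $u<n$, it follows that $H_q(F^\times\times T,V^\theta)=0$ for $q\le u$.

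Suppose $q\le u$ and $H_*(F^\times,V^\theta)$ vanishes below degree $q$. Then the Hochschild–Serre spectral sequence gives $H_q(F^\times,V^\theta)_T=0$. For $q<u$, the group $T$ acts trivially by Proposition 5. By induction, $H_q(F^\times,V^\theta)=0$ for $q<u$, and $H_u(F^\times,V^\theta)_T=0$.

Finally, $H_{j+1}(C/p)$ surjects onto $\mathsf H_j[p]$, on which $T$ acts trivially. So the $\theta$-eigenspace of $\mathsf H_j[p]$ vanishes too. ∎

**Part 3.** The element $-1$ at a real place acts on $V$ as $-1$. So for $p\nmid2d_F$, both groups in Lemma 6 vanish. Thus $\mathsf H_j[1/2d_F]$ is uniquely divisible. It has infinite rank by (1).

**Part 2.** Put $M=\mathsf H_j[1/w]/\text{torsion}$. For $p\nmid w$, let $M_p=M_{(p)}/\bigcap_kp^kM_{(p)}$. This group is torsion-free and $p$-adically separated.

An element $g\in G$ that acts trivially on $M_p/p$ acts trivially on $M_p$. To see this, write $g=1+pa$, and for a given $x$ choose $r\ge1$ with $g^rx=x$. Since $p$ is odd, the binomial theorem gives $1+g+\dots+g^{r-1}=r(1+pb)$ for some endomorphism $b$. This operator is injective and kills $(g-1)x$.

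Let $G'\subset G$ be the open subgroup fixing $\mu_p$ for all $p\mid d_F$. By part 1 and Lemma 6, $G'$ acts trivially on every $M_p$. Let $M'$ be the pure subgroup of $M$ generated by the $(g-1)M$ with $g\in G'$. It maps to zero in every $M_p$, so it is divisible and hence a direct summand. By (1), $M'$ has infinite rank and $M/M'$ has finite rank.

**Part 4.** Here $\sigma=1$. For each of the infinitely many $v$ with $q_v\equiv1\pmod p$, consider the functional
$$f\longmapsto\int_{F_v}f(x_v,0)\,dx_v\bmod p,$$
where $\mathcal O_v$ has volume $1$. It is $F^\times$-invariant. These functionals are linearly independent, as one sees by evaluating on the functions $1_{1+t_v\mathcal O_v}\otimes\bigotimes_{v'\ne v}e_{v'}$.

So $\mathsf H_0/p$ is infinite, whereas $(\mathsf H_0/\text{torsion})/p$ is finite by part 2. Hence the $p$-torsion is infinite. ∎

## 6. Proof of Theorem A

### 6.1. Reduction to a stable splitting

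At a real place $v$, let $\mathcal V_v$ be the cofibre of $\mathbb S\to\mathbb S(\{\pm1\})$, with $F_v^\times$ acting through the sign. Put
$$\mathcal V=\mathbb S(\mathbb A_f)\wedge\bigwedge_{v\text{ real}}\mathcal V_v,\qquad X=\mathcal V_{hF^\times}[1/w].$$
Then $X$ is connective, with $H_j(X)=\mathsf H_j[1/w]$.

The Thom isomorphism at the complex places and the contractibility of $\mathbb R_{>0}$ give an equivalence $K(C_0(\mathbb A))\simeq\Sigma^{-n}KU\wedge\mathcal V$ of spectra with $F^\times$-action.

Now use Lemma 2 for $K[1/w]$. Homotopy $\mu$-fixed points then agree with homotopy $\mu$-orbits. The bottom arrow is the dimension map, which is split surjective with kernel $J[1/w]$. Taking homotopy $\Gamma$-orbits gives
$$K(A_F)[1/w]\simeq(\Sigma^{-n}KU\wedge X)\ \oplus\ (J\otimes KU[1/w]\wedge B\Gamma_+).$$
Under this decomposition, (2) is the sum of the Atiyah–Hirzebruch spectral sequences of the two summands. Since $B\Gamma_+$ is stably a wedge of spheres, Theorem A follows from the next result.

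**Theorem 7.** $X$ is a wedge of suspended Moore spectra.

Fix $p\nmid w$ and work $p$-locally. Call a spectrum *split* if it is a retract of a finite wedge of suspended Moore spectra. All Atiyah–Hirzebruch spectral sequences of a split spectrum collapse.

Since $p$ is odd, $\pi_1\mathbb S=\pi_2\mathbb S=0$. So a connective spectrum with homology only in degrees $0$ and $1$ is split. In particular, smashing with $\mathbb S/p^s$ preserves split spectra.

For a level $\alpha=(S,W)$, put $\mathcal V_v=\mathbb S(F_v/W_v)$ at each finite $v\in S$, where $F_v/W_v$ is the orbit space. Let $\mathcal V_\alpha$ be the smash product of the $\mathcal V_v$ over the finite and real places in $S$. Put $X_\alpha=(\mathcal V_\alpha)_{hU_S}$. Then $X=\operatorname{colim}X_\alpha$ and $H\mathbb Z\wedge X_\alpha=C_\alpha$.

**Proposition 8.** Let $j<u$. If $y\in H_j(X_\alpha;\mathbb Z/p^k)$ is killed by every map from $X_\alpha$ to a split spectrum, then $y$ maps to zero in $H_j(X;\mathbb Z/p^k)$.

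*Proof of Theorem 7 from Proposition 8.* Consider the Atiyah–Hirzebruch spectral sequence with $E^2_{jt}=H_j(X;\pi_t\mathcal E)$, where $\mathcal E$ is $\mathbb S$ or $\mathbb S/p^k$. By Lemma 1, every possible differential has its target in a position with $j<u$ and $t>0$. There $\pi_t\mathcal E$ is a finite $p$-group.

Assume inductively that $E^r(X)=E^2(X)$. Any class in $E^r(X)$ comes from some $x\in E^r(X_\alpha)$. Represent $d^rx$ by $y\in E^2(X_\alpha)$. By naturality, $y$ is killed by every map to a split spectrum. Proposition 8 shows that $y$ dies in $E^2(X)$. Thus $d^r=0$ for $X$.

The spectral sequences therefore collapse, for every $p\nmid w$. Return to coefficients $\mathbb Z[1/w]$. We have shown that the Hurewicz maps $h:\pi_jX\to H_jX$ and $\pi_j(X/p^k)\to H_j(X;\mathbb Z/p^k)$ are onto.

By the Bockstein sequences, $(\pi_jX)[p^k]\to(H_jX)[p^k]$ is onto. This says that $\ker h$ is a pure subgroup. It has bounded exponent, because the positive stable stems are finite. A bounded pure subgroup is a direct summand [Ka, Theorem 7], so $h$ has a section.

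Realize these sections by maps from suspended Moore spectra. Their wedge is a homology equivalence of connective spectra, hence an equivalence. ∎

It remains to prove Proposition 8. We construct a map $X_\alpha\to X'$, show that it detects the relevant classes, and show that $X'$ is split.

### 6.2. Construction of $X'$

At a finite place $v\in S$, write $\mathcal O_v^\times=\mu_{p^s}\times\mathbb Z_p^{n_v}\times Q_v$, with $Q_v$ of pro-order prime to $p$. The hypothesis on $y$ persists at higher levels. So we may shrink $W_v$ until
$$F_v^\times/W_v=t_v^{\mathbb Z}\times\prod\nolimits_i\langle g_i\rangle,$$
where each $g_i\in\mathcal O_v^\times$ has finite order $r_i$ in the quotient and is of one of three types:

* **(a)** $r_i$ is prime to $p$;
* **(b)** $g_i$ generates $\mu_{p^s}$ and $r_i=p^s>1$ (this occurs at most once for each $v$);
* **(c)** $g_i\in\mathbb Z_p^{n_v}$, and $r_i$ is a power of $p$ divisible by $p^k$.

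Let $T_v$ be the free abelian group on $t_v$ and the $g_i$. At a real place, let $T_v=\mathbb Z$, with generator mapping to $-1$. Put $T=\prod T_v$, which maps to $F_S^\times$.

Since $(\mathbb Z/p^k)^\times$ is cyclic, we can write $T=T_0\times\gamma^{\mathbb Z}$ with $\kappa\equiv1\pmod{p^k}$ on $T_0$. Let $d$ be the order of $\kappa(\gamma)$ modulo $p$. Let $s_0\in\{1,\dots,k\}$ be maximal with $\kappa(\gamma)^d\equiv1\pmod{p^{s_0}}$. Define
$$R=\mathbb S[\gamma^{\mathbb Z}],\qquad R_0=\pi_0R,\qquad B=R_0[z]/\big(p^{s_0}z-(\gamma^d-1)\big).$$
These are algebras over the group ring of $T$, through $T\to T/T_0$. For $g\in T$ and $1\le s\le k$,
$$\kappa(g)\equiv1\pmod{p^s}\quad\Longrightarrow\quad g-1\in p^sB.\tag{6}$$
Indeed, such a $g$ maps to $\gamma^{da}=(1+p^{s_0}z)^a$ with $v_p(a)\ge s-s_0$.

The $R_0$-module $B$ has a two-term free resolution, with generators $z^i$ and relations $p^{s_0}z^{i+1}-(\gamma^d-1)z^i$ for $i\ge0$. Let $\mathcal B$ be the cofibre of the same matrix between free $R$-modules. Then $\pi_0\mathcal B=B$ and $\pi_1\mathcal B=0$, so $[\mathcal B,\mathcal B]_R=\operatorname{End}_{R_0}(B)$.

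Put $\mathcal Q=\mathcal B\wedge\mathbb S/p^k$. Since $p$ is odd, $p^k$ is null on $\mathbb S/p^k$. Thus $B/p^k$ acts on $\mathcal Q$ in the homotopy category of $R$-modules, extending the action of $R_0$. The generator $z^0$ gives a map
$$X_\alpha\longrightarrow X':=X_\alpha\otimes_{\mathbb S[T]}\mathcal Q.$$

**Lemma 9.** For $j<u$, the map $H_j(X_\alpha;\mathbb Z/p^k)\to H_j(X;\mathbb Z/p^k)$ factors through $H_j(X';\mathbb Z/p^k)$.

*Proof.* The module $V_S^W$ is finitely generated over the regular noetherian ring $\mathbb Z_{(p)}[T]$. So $C_\alpha$ has bounded, finitely generated homology over this ring, and is perfect. We extend the natural map $C_\alpha\to Z$ in three steps.

First, by Proposition 5, $T_0$ acts trivially on all maps from perfect complexes to $Z$. So we can extend successively over the cones of $g-1$, for $g$ in a basis of $T_0$. This gives a map $x_0:Y\to Z$ from the perfect complex $Y=C_\alpha\otimes^{\mathbb L}_{\mathbb Z_{(p)}[T]}R_0$.

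Second, Proposition 5 provides maps $x_i:Y\to Z$ with $p^{s_0}x_{i+1}=(\gamma^d-1)x_i$. Together they extend $x_0$ over $Y\otimes^{\mathbb L}_{R_0}B$.

Third, $p^k$ kills $Z$. So the map extends over the cone of $p^k$, which is $H\mathbb Z\wedge X'$.

Since $Z$ is a complex of $\mathbb Z/p^k$-modules, extension of scalars gives the required factorization. ∎

### 6.3. The spectrum $X'$ is split

Unlabelled tensor products are now over $R$. Define the *elementary* $R$-modules as the smallest class that contains $R/(\gamma^a-1)$ for all $a\in\mathbb Z$ and is closed under finite sums, shifts, retracts and smashing with any $\mathbb S/p^s$. Taking $a=0$ shows that $R$ is elementary.

The class is closed under tensor products, because a change of basis in $\mathbb Z^2$ gives
$$R/(\gamma^a-1)\otimes R/(\gamma^b-1)=R_{h\mathbb Z^2}\simeq R/(\gamma^{\gcd(a,b)}-1)\wedge S^1_+.$$
If $M$ is elementary, then $\mathcal Q\otimes M$ is split. This holds because $\mathcal B/(\gamma^a-1)$ has homology only in degrees $0$ and $1$.

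Call two modules, or two arrows, *equivalent* if they become isomorphic in the homotopy category after tensoring with $\mathcal Q$. Equivalence is compatible with sums and tensor products, and equivalent arrows have equivalent cofibres.

**Lemma 10.** Each module $M_v=\mathcal V_v\otimes_{\mathbb S[T_v]}R$ is equivalent to an elementary module.

*Proof.* At a real place, $\mathcal V_v$ is a retract of $\mathbb S(\{\pm1\})$. So $M_v$ is a retract of some $R/(\gamma^{2a}-1)$.

Let $v$ be finite. Then $\Sigma\mathcal V_v$ is the cofibre of the boundary map $\mathbb S\to\Sigma\mathbb S(F_v^\times/W_v)$ associated with the point $0$. For the subgroup $\mathcal O_v^\times$ in place of $W_v$, this is the boundary map of the triangle
$$\mathbb S[t_v^{\mathbb Z}]\xrightarrow{1-t_v}\mathbb S[t_v^{\mathbb Z}]\to\mathbb S.$$
By naturality for $F_v/W_v\to F_v/\mathcal O_v^\times$, the map for $W_v$ is the smash product of this boundary map with the unit maps $\mathbb S\to\mathbb S(\mathbb Z/r_i)$.

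Write $c(g):R/(g-1)\to\Sigma R$ for the boundary map. After base change, $\Sigma M_v$ is the cofibre of
$$\phi=c(t_v)\otimes\bigotimes\nolimits_i\phi_i,\qquad \phi_i:R/(g_i-1)\to R/(g_i^{r_i}-1).$$
Here $\phi_i$ is $\nu_i=1+g_i+\dots+g_i^{r_i-1}$ on the bottom cell and the identity on the top cell.

Call a zero map between elementary modules *null*. We simplify $\phi_i$ in the three cases.

(a) Since $r_i$ is invertible, $\phi_i$ is split injective. So it is the sum of an identity arrow and a null arrow.

(b) We have $\kappa(g_i)=1$, because $\mathbb Z_p^\times$ has no $p$-torsion. By (6), $g_i$ acts as the identity on $\mathcal Q$. So $\mathcal Q\otimes\phi_i$ is a triangular endomorphism of $\mathcal Q\oplus\Sigma\mathcal Q$, with diagonal $(p^s,1)$. A shear removes the off-diagonal entry. Thus $\phi_i$ is equivalent to $(p^s:R\to R)\oplus\mathrm{id}_{\Sigma R}$.

(c) We have $\kappa(g_i)\equiv1\pmod p$, so $g_i\in1+pB$ by (6). Hence $\nu_i\in r_iB\subset p^kB$. Both $\nu_i$ and $g_i^{r_i}-1$ therefore vanish on $\mathcal Q$, and the target of $\mathcal Q\otimes\phi_i$ is $\mathcal Q\oplus\Sigma\mathcal Q$. The second component of the map is $c(g_i)$. The first component vanishes on the bottom cell, so it factors through $c(g_i)$, and a shear removes it. Thus $\phi_i$ is equivalent to the sum of $c(g_i)$ and a null arrow.

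Next, a product $c(h_1)\otimes\dots\otimes c(h_l)$ with $h_i\in T_v$ is the collapse $R_{h\mathbb Z^l}\to\Sigma^lR$ onto the top cell. Up to a unit, this map is independent of the basis of $\mathbb Z^l$. Indeed, it is the base change of a generator of
$$[\mathbb S,\Sigma^l\mathbb S[\mathbb Z^l]]_{\mathbb S[\mathbb Z^l]}\cong\mathbb Z_{(p)}.$$
Choose a basis in which all vectors but one map to $1\in\gamma^{\mathbb Z}$. Since $c(1)=(R\to0)\oplus\mathrm{id}_{\Sigma R}$, the product is the sum of a null arrow and $\Sigma^{l-1}c(g)$, for some $g\in T_v$.

It follows that $\phi$ is equivalent to a sum of null arrows and of arrows $\mathrm{id}_M\otimes c(g)$ and $\mathrm{id}_M\otimes p^sc(g)$, with $M$ elementary. The last kind occurs only if case (b) does.

Null arrows have elementary cofibres, and the cofibre of $c(g)$ is $\Sigma R$. The fibre of $p^sc(g)$ is the cofibre of
$$(g-1,p^s):R\to R\oplus R.$$
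Since $\mu_{p^s}\subset F_v$, we have $\kappa\equiv1\pmod{p^s}$ on $F_v^\times$. By (6), $g-1$ is a multiple of $p^s$ in $B/p^k$. After tensoring with $\mathcal Q$, a shear therefore changes $(g-1,p^s)$ into $(0,p^s)$. So this last cofibre is equivalent to $R\oplus R/p^s$, which is elementary. ∎

*Proof of Proposition 8.* Since $p\nmid w$, the spectrum $X'$ is a retract of $(\mathcal V_\alpha)_{h\Gamma_S}\otimes_{\mathbb S[T]}\mathcal Q$.

The groups $\Gamma_S$ and $T$ act on $\mathcal V_\alpha$ through the product of the groups $F_v^\times/W_v$ and the real sign groups. The group $T$ maps onto this product. So the action of the free abelian group $\Gamma_S$ factors through a homomorphism $\Gamma_S\to T$. Let $l_1,\dots,l_b\in T$ be the images of a basis. Then
$$(\mathcal V_\alpha)_{h\Gamma_S}\otimes_{\mathbb S[T]}\mathcal Q\ \simeq\ \mathcal Q\otimes\bigotimes_vM_v\otimes\bigotimes_iR/(l_i-1).$$
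By Lemma 10, this spectrum is split. Hence $X'$ is split, and so $y$ dies in $X'$. By Lemma 9, $y$ dies in $X$. ∎

This completes the proofs of Theorem 7 and Theorem A.
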